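\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pAd}{\pi_{\mathrm{Ad}}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Euclidean inter-model sets]{A short proof of the characterization
of Euclidean inter-model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allendes Cerda and Coronel characterized the repetitive inter-model sets with
Euclidean internal space by means of a flow on a torus, the address system. We
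give a short and elementary proof of their theorem. The address homomorphism is
obtained by closing up one orbit, and its fibers are read off from two closed
subsets of the internal space, one for the points of the set and one for its
holes. Both implications follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction.}

Model sets go back to Meyer's work in harmonic analysis \cite{Me72}. One takes
a lattice in a product $\R^d\times H$, where the internal space $H$ is a locally
compact Abelian group, keeps the lattice points whose second coordinate falls in
a given window, and projects them to $\R^d$. The case $H=\R^n$ has become the
standard mathematical description of a quasicrystal, see \cite{BaGr}.

Model sets are Meyer sets, and several results single them out within this
larger class. Schlottmann \cite{Sch98} did so for non-singular model sets in
terms of return vectors. Dynamical criteria were found by Baake, Lenz and Moody
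\cite{BLM} in the regular case, and by Aujogue \cite{Au16} without regularity.
These criteria allow an arbitrary $H$. The problem of recognizing a Euclidean
internal space was solved by Allendes Cerda and Coronel \cite{AC}, using the
address map of Lagarias \cite{La99}. In this note we give a short proof of their
theorem. Besides Baire's theorem and the basic properties of the hull, it uses
only the result of Lagarias that is needed to state it.

We first fix some notation; the definitions are in Sect.~\ref{s:prelim}. Let
$\Lambda$ be a repetitive Meyer set in $\R^d$, let $\Omega$ be its hull, and let
$\Xi=\{X\in\Omega\mid 0\in X\}$ be the canonical transversal. The group
$\Gamma=\langle\Lambda-\Lambda\rangle$ has a finite basis $v_1,\dots,v_s$, and
the \emph{address map} $\varphi:\Gamma\to\Z^s$ gives the coordinates in this
basis. By Lagarias' theorem, exactly one linear map $\ell:\R^d\to\R^s$ stays at
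bounded distance from $\varphi$ on $\Lambda-\Lambda$. The \emph{address system}
of $\Lambda$ is the torus $\T^s=\R^s/\Z^s$, with $t\in\R^d$ acting by
$z\mapsto z+[\ell(t)]$. The next statement is essentially
\cite[Proposition 1.1]{AC}, and we reprove it along the way.

\begin{prop}[Address system]\label{p:address}
The map $\ell$ is injective, and there is a continuous map $\pAd:\Omega\to\T^s$,
unique up to an additive constant, such that
\[
\pAd(X-t)=\pAd(X)+[\ell(t)]\qquad(X\in\Omega,\ t\in\R^d).
\]
\end{prop}

We call $\pAd$ the \emph{address homomorphism}. By uniqueness, the address
system is a topological factor of $(\Omega,\R^d)$ exactly when $\pAd$ is onto,
and then all factor maps have the same fibers. The main theorem of \cite{AC}
therefore reads as follows.

\begin{theoalph}[Allendes Cerda and Coronel]\label{t:A}
For a repetitive Meyer set $\Lambda$ in $\R^d$ the following are equivalent:
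\begin{itemize}
\item[(i)] $\Lambda$ is an inter-model set with Euclidean internal space.
\item[(ii)] The rank $s$ of $\langle\Lambda-\Lambda\rangle$ exceeds $d$, the map
$\pAd$ is onto, and some point of $\T^s$ has exactly one preimage.
\end{itemize}
When they hold, the address system is the maximal equicontinuous factor of
$(\Omega,\R^d)$.
\end{theoalph}

Our proof also gives the regular case, which is derived in \cite{AC} with the
help of \cite[Theorem 5]{BLM}.

\begin{theoalph}[Allendes Cerda and Coronel]\label{t:B}
A repetitive Meyer set in $\R^d$ is a regular inter-model set with Euclidean
internal space if and only if $s>d$, the map $\pAd$ is onto, and Haar almost
every point of $\T^s$ has exactly one preimage.
\end{theoalph}

\subsection{Strategy of the proof of Theorem \ref{t:A}}
The difference $\gamma^*=\varphi(\gamma)-\ell(\gamma)$ takes its values in a
space of dimension $s-d$. Fix $\Lambda_0\in\Xi$, and let $W$ and $V$ be the
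closures of the images under $*$ of the points $\Lambda_0$ and of the holes
$\Gamma\setminus\Lambda_0$. The whole proof rests on
Proposition~\ref{p:fibers}: $W$ tells which elements of $\Gamma$ belong to some
member of a given fiber, and $V$ tells which are missing from some member. Hence
a fiber has two members exactly when the corresponding translate of $\Gamma^*$
meets $W\cap V$. For an inter-model set, $W\cap V$ is the boundary of the window,
and Baire's theorem gives a translate that avoids it. Conversely, if $\Lambda_0$
is alone in its fiber, then its points avoid $V$ and its holes avoid $W$. The
first fact makes $W$ a window, and the second makes $\Lambda$ an inter-model set.

\subsection{Notes and references}
In \cite{AC} the map $\pAd$ comes from a Gottschalk--Hedlund theorem for
groupoids, and necessity uses the torus parametrization of model sets
\cite{Sch00}. Sufficiency goes through Aujogue's optimal cut and project scheme
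\cite{Au16,Au14}, which is built from regional proximality, and through a
technical lemma comparing two hulls. None of this is used here. For arbitrary
$H$, a short proof of the dynamical criterion is given in \cite{Au16s}. It relies
on Schlottmann's theorem \cite{Sch98} and does not address whether $H$ is
Euclidean.

Several of our ingredients have precedents. The lattice in Lemma~\ref{l:star} is
that of Lagarias, and its torus is identified with the address system in
\cite[Sect.~4]{AC}. The pair $(W,V)$ is an analogue of the separating covers that
Paul \cite{Pa76} introduced for almost automorphic subshifts; see \cite{BJL} for
windows of Toeplitz sequences. Keller and Richard \cite{KR} study the closure of
the graph of the torus parametrization for a given window. Locating a set by the
translate of the window that contains its image is the idea of \cite{Sch00}, and
taking suprema along orbits is familiar from proofs of the Gottschalk--Hedlund
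theorem. The first identity in \eqref{e:fibers} appears, over non-singular
points and once $W$ is known to be a window, in \cite[Sect.~5]{AC}. The
simplification comes from proving both identities first, for every repetitive
Meyer set, and deducing everything else from them.

\subsection{Organization}
Sect.~\ref{s:prelim} collects the definitions. In Sect.~\ref{s:address} we
construct the address homomorphism and describe its fibers. The two theorems are
proved in Sect.~\ref{s:proof}.

\section{Preliminaries.}\label{s:prelim}

\subsection{Delone sets and their hulls}
A \emph{Delone set} is a uniformly discrete and relatively dense subset of
$\R^d$. Its \emph{patches} are its intersections with closed balls. It is
\emph{repetitive} if, for each radius, every sufficiently large ball contains a
translate of each patch of that radius. The \emph{hull} $\Omega$ of a repetitive
Delone set $\Lambda$ consists of the Delone sets all of whose patches are
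translates of patches of $\Lambda$. A sequence $X_k$ converges to $X$ in $\Omega$
if there are vectors $\varepsilon_k\to0$ and radii $R_k\to\infty$ such that
$X_k-\varepsilon_k$ and $X$ agree on the ball $B(0,R_k)$.

It is standard that $\Omega$ is compact and metrizable, and that the translation
action of $\R^d$ is jointly continuous and minimal \cite{Sch00,BaGr}. All members
of $\Omega$ have the same patches up to translation, so
\begin{equation}\label{e:diff}
X-X=\Lambda-\Lambda\qquad(X\in\Omega).
\end{equation}
In particular, each $X\in\Xi$ is contained in $\Lambda-\Lambda$ and generates
$\Gamma$.

A \emph{factor map} is a continuous equivariant surjection. An equicontinuous
factor is \emph{maximal} if every factor map onto an equicontinuous system
passes through it.

\subsection{Meyer sets and address map}
A Delone set $\Lambda$ is a \emph{Meyer set} if $\Lambda-\Lambda$ is also a
Delone set.

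\begin{theo}[{\cite[Theorem 3.1]{La99}}]\label{t:lagarias}
The group generated by a Meyer set $M\subseteq\R^d$ is finitely generated. If
$\varphi:\langle M\rangle\to\Z^s$ is the coordinate map of a basis, there is a
linear map $\ell:\R^d\to\R^s$ such that $\varphi-\ell$ is bounded on $M$.
\end{theo}

We apply this to a translate $M$ of $\Lambda$ containing $0$. Since
$\varphi-\ell$ is additive, it is bounded on $M-M=\Lambda-\Lambda$. The map $\ell$
is unique because a linear map that is bounded on a relatively dense set is zero.

\subsection{Cut and project schemes and inter-model sets}
A \emph{Euclidean cut and project scheme} (CPS) consists of a subgroup $\Gamma'$
of $\R^d$ and a homomorphism $\gamma\mapsto\gamma^*$ from $\Gamma'$ to $\R^n$,
$n\ge1$, whose image is dense and whose graph is a lattice (a discrete cocompact
subgroup) in $\R^d\times\R^n$. For $E\subseteq\R^n$ put
\[
\curlywedge(E)=\{\gamma\in\Gamma'\mid\gamma^*\in E\}.
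\]
A \emph{window} is a compact set $K\subseteq\R^n$ with $K=\overline{\inte K}$.
A Delone set $\Lambda$ is an \emph{inter-model set with Euclidean internal space}
if, for some Euclidean CPS and some window $K$, there are $t\in\R^d$ and
$h\in\R^n$ with
\begin{equation}\label{e:ims}
\curlywedge(h+\inte K)\subseteq\Lambda+t\subseteq\curlywedge(h+K).
\end{equation}
It is \emph{regular} if this can be done with $\partial K$ of Lebesgue measure
zero.

\section{The address system.}\label{s:address}

From now on $\Lambda$ is a repetitive Meyer set.

\subsection{Star maps}
A \emph{star map} for $\Lambda$ is a homomorphism $\gamma\mapsto\gamma^*$ from
$\Gamma$ to some $\R^n$, $n\ge0$, that is bounded on $\Lambda-\Lambda$ and whose
graph $L$ is a lattice in $\R^d\times\R^n$. We do not ask for a dense image, but
we keep the notation $\curlywedge(E)=\{\gamma\in\Gamma\mid\gamma^*\in E\}$. Write
$[t,h]$ for the class of $(t,h)$ in the torus $\T_L=(\R^d\times\R^n)/L$, and let
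$t\in\R^d$ act on $\T_L$ by $z\mapsto z+[t,0]$.

\begin{lemm}\label{l:star}
Star maps exist. For each of them $n=s-d$, and there is an isomorphism of tori
$\T_L\to\T^s$ that sends $[t,0]$ to $[\ell(t)]$ for all $t\in\R^d$.
\end{lemm}

\begin{proof}
Define $P:\R^s\to\R^d$ by $P(u)=\sum_i u_iv_i$, so that $P\varphi(\gamma)=\gamma$.
On $\Lambda-\Lambda$ the linear map $\mathrm{id}-P\ell$ equals $P(\varphi-\ell)$,
which is bounded there. Hence $P\ell=\mathrm{id}$. It follows that
$\gamma^*=\varphi(\gamma)-\ell(\gamma)$ lies in $\ker P$, and that
$(t,h)\mapsto\ell(t)+h$ is a linear isomorphism $\R^d\times\ker P\to\R^s$ carrying
the graph of $*$ onto $\Z^s$. Identifying $\ker P$ with $\R^{s-d}$, we get a star
map.

Now take any star map. The vectors $(v_i,v_i^*)$ are a basis of the lattice $L$.
So $s=d+n$, and there is a linear isomorphism $A:\R^d\times\R^n\to\R^s$ with
$A(\gamma,\gamma^*)=\varphi(\gamma)$ on $\Gamma$. The difference
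$\varphi(\gamma)-A(\gamma,0)=A(0,\gamma^*)$ is bounded on $\Lambda-\Lambda$, so
$A(\cdot,0)=\ell$ by uniqueness of $\ell$. Thus $A$ induces the required
isomorphism.
\end{proof}

\subsection{The address homomorphism and its fibers}
Fix a star map and a base point $\Lambda_0\in\Xi$, and put
\[
W=\overline{\Lambda_0^*},\qquad V=\overline{(\Gamma\setminus\Lambda_0)^*}.
\]
The set $W$ is compact, and $W\cup V=\overline{\Gamma^*}$.

\begin{prop}\label{p:fibers}
There is a continuous equivariant map $\pi:\Omega\to\T_L$ with $\pi(\Lambda_0)=0$
such that, for every $h\in\R^n$, the members of the fiber
$\cF_h=\pi^{-1}([0,h])$ are subsets of $\Gamma$ and
\begin{equation}\label{e:fibers}
\bigcup_{X\in\cF_h}X=\curlywedge(h+W),\qquad
\bigcup_{X\in\cF_h}(\Gamma\setminus X)=\curlywedge(h+V).
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be the closure of $\{(\Lambda_0-t,[t,0])\mid t\in\R^d\}$ in
$\Omega\times\T_L$. It is compact, it is invariant under the maps
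$(X,z)\mapsto(X-t,z+[t,0])$, and by minimality it projects onto $\Omega$. Put
$\cF_h=\{X\mid(X,[0,h])\in G\}$. We prove \eqref{e:fibers} for these sets, and
then show that $G$ is the graph of a map $\pi$.

\smallskip
\emph{Step 1: approximation.} We claim that $X\in\cF_h$ if and only if there are
$\gamma_k\in\Gamma$ with
\begin{equation}\label{e:approx}
\Lambda_0+\gamma_k\to X\quad\text{and}\quad\gamma_k^*\to h.
\end{equation}
The condition is sufficient because $[-\gamma_k,0]=[0,\gamma_k^*]$. Conversely,
if $\Lambda_0-t_k\to X$ and $[t_k,0]\to[0,h]$, there are $\gamma_k\in\Gamma$ with
$(t_k+\gamma_k,\gamma_k^*)\to(0,h)$, and these satisfy \eqref{e:approx}.

Assume \eqref{e:approx}. All the sets $\Lambda_0+\gamma_k$ lie in
$\curlywedge(B)$ for a single bounded set $B$, and $\curlywedge(B)$ has finitely
many points in each ball because $L$ is a lattice. So the small translations
$\varepsilon_k$ in the definition of convergence are eventually zero. Therefore
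$X\subseteq\Gamma$, and for each $\gamma\in\Gamma$ and all large $k$,
\begin{equation}\label{e:eventually}
\gamma\in X\iff\gamma-\gamma_k\in\Lambda_0.
\end{equation}

\smallskip
\emph{Step 2: proof of \eqref{e:fibers}.} Let $X\in\cF_h$ and $\gamma\in\Gamma$,
and take $\gamma_k$ as in \eqref{e:approx}. By \eqref{e:eventually}, the point
$\gamma^*-h=\lim(\gamma-\gamma_k)^*$ lies in $W$ if $\gamma\in X$, and in $V$ if
$\gamma\notin X$.

Conversely, if $\gamma^*-h$ lies in $W$ (resp.\ in $V$), write it as
$\lim\lambda_k^*$ with all $\lambda_k$ in $\Lambda_0$ (resp.\ in
$\Gamma\setminus\Lambda_0$). Put $\gamma_k=\gamma-\lambda_k$, so that
$\gamma_k^*\to h$. Along a subsequence, $\Lambda_0+\gamma_k$ converges to some
$X$. By Step 1, $X\in\cF_h$ and $\gamma\in X$ (resp.\ $\gamma\notin X$).

\smallskip
\emph{Step 3: $G$ is a graph.} Let $(X,z)$ and $(X,z')$ be in $G$. By invariance
we may assume that $z=[0,h]$. Write $z'=[t,h']$. Then $X\in\cF_h$ and
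$X+t\in\cF_{h'}$ are both subsets of $\Gamma$, so $t\in\Gamma$ and
$z'=[0,h'-t^*]$. It is thus enough to see that a set $X\in\cF_h$ determines $h$.

Let $p$ be a coordinate function on $\R^n$. By Step 2,
$p(X^*)\subseteq p(h)+p(W)$. These two sets of reals have the same diameter,
since $X-X=\Lambda_0-\Lambda_0$ by \eqref{e:diff}. Hence they have the same
supremum, that is,
\[
p(h)=\sup p(X^*)-\max p(W).
\]
This determines $h$. So $G$ is the graph of a map $\pi$, which is continuous
because $G$ is compact and equivariant because $G$ is invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:address}]
The map $\ell$ is injective since $P\ell=\mathrm{id}$. For $\pAd$, compose $\pi$
with the isomorphism of Lemma~\ref{l:star}. The difference of two continuous
equivariant maps $\Omega\to\T^s$ is constant along a dense orbit, hence constant.
\end{proof}

In particular, \emph{in Theorems \ref{t:A} and \ref{t:B} we may replace $\pAd$ by
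the map $\pi$ of any star map and any base point.}

\begin{coro}\label{c:single}
The map $\pi$ is onto if and only if $\Gamma^*$ is dense in $\R^n$. In that case
$[t,h]$ has exactly one preimage if and only if $h\notin\Gamma^*-(W\cap V)$.
\end{coro}

\begin{proof}
The fiber over $[t,h]$ is a translate of $\cF_h$. The set $\cF_h$ is non-empty
exactly when $0$ lies in one of the two unions in \eqref{e:fibers}, that is, when
$-h\in W\cup V=\overline{\Gamma^*}$. It has two distinct members exactly when
some $\gamma\in\Gamma$ lies in both unions, that is, when
$\gamma^*-h\in W\cap V$.
\end{proof}

\section{Proof of Theorems \ref{t:A} and \ref{t:B}.}\label{s:proof}

\subsection{Necessary condition}\label{ss:nec}
Assume \eqref{e:ims} for a Euclidean CPS $*:\Gamma'\to\R^n$. Choose
$x\in\Lambda+t$, put $\Lambda_0=\Lambda+t-x\in\Xi$, and replace $K$ by its
translate $h+K-x^*$. Then
\[
\curlywedge(\inte K)\subseteq\Lambda_0\subseteq\curlywedge(K),
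\]
and $\overline{\Lambda_0^*}=K$ because $(\Gamma')^*$ is dense and $K$ is a window.

We check that $\Gamma'=\Gamma$. Clearly
$\Gamma=\langle\Lambda_0\rangle\subseteq\Gamma'$. The subgroup
$\overline{\Gamma^*}$ contains $K$, so it has an interior point and equals $\R^n$.
Given $\gamma\in\Gamma'$, we can therefore find $\delta\in\Gamma$ with
$\gamma^*-\delta^*\in\inte K$. Then $\gamma-\delta\in\Lambda_0$, and so
$\gamma\in\Gamma$.

Thus $*$ is a star map for $\Lambda$, and $s=d+n>d$ by Lemma~\ref{l:star}. With
base point $\Lambda_0$ we have $W=K$. The set $(\Gamma\setminus\Lambda_0)^*$
misses $\inte K$, hence so does $V$. Since $W\cup V=\R^n$, this gives
\begin{equation}\label{e:boundary}
W\cap V=\partial K,
\end{equation}
a closed nowhere dense set. As $\Gamma$ is countable, Baire's theorem provides a
point outside $\Gamma^*-\partial K$. By Corollary~\ref{c:single}, $\pi$ is onto
and some point has exactly one preimage. \qed

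\subsection{Sufficient condition}
Assume (ii) and take a star map. We have $n=s-d\ge1$ by Lemma~\ref{l:star}, and
$\Gamma^*$ is dense by Corollary~\ref{c:single}. So $*$ is a Euclidean CPS, and
$W\cup V=\R^n$ for every base point.

Some member of $\Omega$ is alone in its fiber, and then so are all its
translates. Take as base point $\Lambda_0$ such a translate containing $0$. Then
$\cF_0=\{\Lambda_0\}$, and \eqref{e:fibers} becomes
\[
\Lambda_0=\curlywedge(W),\qquad\Gamma\setminus\Lambda_0=\curlywedge(V).
\]
By the second equality, $\Lambda_0^*$ lies in the open subset $\R^n\setminus V$ of
$W$. Hence $W=\overline{\inte W}$, and $W$ is a window. By the first equality,
$(\Gamma\setminus\Lambda_0)^*$ misses $W$. Hence $V$ misses $\inte W$.

Write $\pi(\Lambda)=[t,h]$, so that $\Lambda+t\in\cF_h$. By \eqref{e:fibers}, the
set $\Lambda+t$ is contained in $\curlywedge(h+W)$. Its complement in $\Gamma$ is
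contained in $\curlywedge(h+V)$, which is disjoint from
$\curlywedge(h+\inte W)$. Therefore
\[
\curlywedge(h+\inte W)\subseteq\Lambda+t\subseteq\curlywedge(h+W),
\]
which is (i). \qed

\subsection{The maximal equicontinuous factor}
The last assertion of Theorem~\ref{t:A} follows from a standard proximality
argument. Assume (ii), let $\Lambda_0$ be alone in its fiber, and let $\rho$ be a
factor map from $\Omega$ onto an equicontinuous system. Suppose that
$\pi(X)=\pi(X')$, and choose $t_k$ with $X-t_k\to\Lambda_0$. Every accumulation
point of $X'-t_k$ lies in the fiber of $\Lambda_0$, so $X'-t_k\to\Lambda_0$ as
well. Thus $\rho(X-t_k)$ and $\rho(X'-t_k)$ have the same limit, and
equicontinuity gives $\rho(X)=\rho(X')$. Since $\pi$ is a continuous surjection
between compact metric spaces, $\rho$ passes through $\pi$ by a factor map. The
address system is equicontinuous, so it is the maximal equicontinuous factor.
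\qed

\subsection{Regular inter-model sets}
By Theorem~\ref{t:A}, either condition in Theorem~\ref{t:B} implies that $\Lambda$
satisfies \eqref{e:ims} for some Euclidean CPS and some window $K$. Take any such
representation and normalize it as in Sect.~\ref{ss:nec}. By \eqref{e:boundary}
and Corollary~\ref{c:single}, the points of $\T_L$ with more than one preimage
form a set whose lift to $\R^d\times\R^n$ is $\R^d\times(\Gamma^*-\partial K)$.
Since $\Gamma$ is countable, this set is null if and only if $\partial K$ is.
This proves Theorem~\ref{t:B}. \qed

\end{document}
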